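\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{clm}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the outer zone of a convex body: a parity proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raz \cite{Raz} proved that, in an arrangement of $n$ hyperplanes in $\R^d$, the cells met by the boundary of a convex set $K$ have at most $Adn^{d-1}$ faces outside $K$, for an absolute constant $A$. We give a short proof that uses neither induction nor Euler's formula and treats all dimensions at once. Its main step is a parity argument showing that, in a simple arrangement, these cells have no more vertices outside $K$ than the arrangement has unbounded faces. The resulting bound is $An^{d-1}$, and the classical Zone Theorem follows as a special case.
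\end{abstract}

\section{Introduction}

Let $H$ be a set of $n\geq1$ hyperplanes in $\R^d$. The \emph{sign vector} of a point records, for each $h\in H$, whether the point lies on $h$, on its positive side or on its negative side. The points with a given sign vector form a relatively open convex set, called a \emph{face} of the \emph{arrangement} $\A=\A(H)$. Faces of dimension $0$, $1$ and $d$ are \emph{vertices}, \emph{edges} and \emph{cells}. The cells that meet a set $\sigma$ make up its \emph{zone}. Counting the faces on the boundary of each of these cells, and adding the counts, gives the \emph{complexity} of the zone.

\paragraph{Arrangements of lines.}

In the plane, the zone of a line has complexity $O(n)$ \cite{CGL}, and the zone of a convex curve has complexity $O(n\alpha(n))$, with $\alpha$ the inverse Ackermann function \cite{EGPPSS}. The factor $\alpha(n)$ is needed only in the bound for the inner side of the curve; the outer side has linear complexity. See Nivasch \cite{Niv} for the problem of removing this factor.

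\paragraph{Arrangements in higher dimensions.}

The Zone Theorem of Edelsbrunner, Seidel and Sharir \cite{ESS} bounds the complexity of the zone of a hyperplane by $O(n^{d-1})$. Its proof is an induction in which a hyperplane is deleted and reinserted; Saxena \cite{Sax} gives a simplified version for $d=3$. With the same method, Aronov, Pellegrini and Sharir \cite{APS} obtained the bound $O(n^{d-1}\log n)$ for the boundary of a convex set $K$, and Raz \cite{Raz} removed the logarithm for the part of the zone outside $K$. Raz's proof has three stages: a charging argument in the plane, a double induction on $d$ and $n$ for faces of dimension at least two, and an application of Euler's formula to $3$-faces, with a case distinction, for vertices and edges. Faces that cross $\partial K$ are then counted separately, using a lemma of \cite{APS}.

In this paper we prove Raz's theorem (Theorem \ref{main}) by counting vertices directly. Each vertex of the zone outside $K$ is the apex of an open orthant that points away from $K$ and so misses the zone. If there were more of these orthants than unbounded faces, some of them would have a bounded, nonempty symmetric difference. A look at the outermost vertex of that set gives a contradiction. Only elementary convexity is used, and no earlier bound on zones is assumed, even in the plane.

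The tools have precedents. Directing the edges at each vertex along a linear function, and combining the indicator functions of the resulting cones, goes back to Varchenko \cite{Var} and Lawrence \cite{Law}; see also Varchenko and Gelfand \cite{VG}. Detecting the apex of an orthant in a symmetric difference by a local parity count is familiar for axis-parallel polyhedra \cite{BMP}. I am not aware of an earlier use of these ideas to bound the complexity of a zone.

\section{Bounding the outer complexity}

Fix a closed convex set $K\subset\R^d$, and let $\Z=\Z(K,H)$ be the zone of $\partial K$. As in \cite{APS,Raz}, a \emph{border} is a pair $(f,C)$, where $C\in\Z$ and $f$ is a face on the boundary of $C$. The \emph{outer complexity} $\C(\Z)$ of \cite{Raz} is the number of borders with $f\cap K=\emptyset$. We call a border \emph{outer} under the weaker condition $f\not\subset K$, and write $\C^*(\Z)$ for the number of outer borders.

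We say that $\A$ is \emph{simple} if the hyperplanes through any one point have linearly independent normals. A face $f$ is \emph{around} a face $g$ if $g\subset\overline f$; this includes $f=g$. If $\A$ is simple and $g$ lies in exactly $k$ hyperplanes, then near $g$ these look like $k$ coordinate hyperplanes. The faces around $g$ therefore correspond bijectively to the vectors in $\{-,0,+\}^k$ of signs with respect to these hyperplanes, and all their other signs agree with those of $g$. In particular, there are $3^k$ faces around $g$, of which $2^k$ are cells, and at most $4^k$ borders $(f,C)$ have $f$ around $g$.

We use two textbook facts about a nonempty polyhedron $P=\{x : a_j\cdot x\geq b_j,\ j\in J\}$ (see \cite[Section 8.5]{Sch} and \cite[Theorem 18.5]{Roc}).
\begin{itemize}
\item[(P1)] At some point of $P$, the normals $a_j$ of the tight inequalities span the same space as all the $a_j$.
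\item[(P2)] If the $a_j$ span $\R^d$ and $P$ is unbounded, then $P$ has an unbounded edge.
\end{itemize}

We prove Raz's theorem in the following form.

\begin{thm}\label{main}
There is an absolute constant $A$ such that, for all $d,n\geq1$, every set $H$ of $n$ hyperplanes in $\R^d$ and every closed convex set $K\subset\R^d$, the zone $\Z=\Z(K,H)$ satisfies
\begin{equation}
\C(\Z)\leq\C^*(\Z)\leq An^{d-1}.
\end{equation}
\end{thm}

\begin{rem}
This contains both the main theorem of \cite{Raz} and the extension given there to faces that cross $\partial K$. The factor $d$ of \cite{Raz} is absent, although our unoptimized constant $A=12e^{12}$ makes the bound numerically weaker in small dimensions. In the proof we assume that $\A$ is simple, which is less than the general position assumed in \cite{Raz}. The routine perturbation that justifies this is written out at the end, in Lemma \ref{lem:perturb}.
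\end{rem}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $V$ be the set of vertices that lie outside $K$ and on the boundary of some cell of $\Z$. Let $U$ be the number of unbounded faces of $\A$, cells included. Everything rests on the following inequality.

\begin{prop}\label{prop:key}
If $\A$ is simple, then $|V|\leq U$.
\end{prop}

We first deduce the theorem from it. Let $r$ be the dimension of the space spanned by the normals of $H$, and suppose that $r=d$. By (P2), every unbounded face is around an unbounded edge. Each edge lies on a line cut out by $d-1$ hyperplanes, and each such line carries at most two unbounded edges. Hence
\begin{equation*}
U\leq 2\cdot3^{d-1}\binom{n}{d-1}.
\end{equation*}
At most $2^dU$ borders $(f,C)$ have $f$ unbounded. If $(f,C)$ is outer and $f$ is bounded, then, since $K$ is convex, the polytope $\overline f$ has a vertex outside $K$, so $f$ is around a vertex of $V$. By Proposition \ref{prop:key},
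\begin{equation}
\C^*(\Z)\leq 2^dU+4^d|V|\leq\tfrac32\,4^dU\leq12^d\binom{n}{d-1}\leq12e^{12}n^{d-1},
\end{equation}
where the last step uses $12^{d-1}/(d-1)!\leq e^{12}$.

If $r<d$ (for example, if $n<d$), the intersection of any $r$ hyperplanes with independent normals is a single face, and by (P1) every face is around one of these. The number of all borders is then at most $4^r\binom nr\leq e^4n^{d-1}$.~$\square$

\medskip
To prove Proposition \ref{prop:key} we may assume that $V\neq\emptyset$. The $d$ hyperplanes through a vertex $v$ divide $\R^d$ into $2^d$ open cones, the \emph{orthants} at $v$. Every orthant is a union of faces of $\A$. We begin by selecting an orthant at each vertex.

\begin{clm}\label{clm:orthants}
There are a convex function $\varphi:\R^d\to\R$ and an orthant $Q_v$ at every vertex $v$ of $\A$, such that
\begin{itemize}
\item[\rm(a)] $\varphi(x)>\varphi(v)$ for all $x\in\overline{Q_v}\setminus\{v\}$;
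\item[\rm(b)] $Q_v\cap V=\emptyset$ whenever $v\in V$.
\end{itemize}
\end{clm}

\begin{proof}
Pick a point $p_C\in C\cap K$ in each cell $C\in\Z$, and put
\begin{equation*}
\varphi(x)=\operatorname{dist}(x,K)+\delta\|x\|^2,
\end{equation*}
with $\delta>0$ so small that $\varphi(p_C)<\varphi(v)$ for all $C\in\Z$ and $v\in V$. This function is strictly convex, so at any vertex $v$ it has a subgradient $u$, and $\varphi(x)>\varphi(v)+u\cdot(x-v)$ for all $x\neq v$. On each of the $d$ lines of $\A$ through $v$ choose a direction $e_i$ with $u\cdot e_i\geq0$. The orthant $Q_v=\{v+\sum_i t_ie_i : t_1,\dots,t_d>0\}$ satisfies (a).

If $v\in V$ and $C\in\Z$, then $p_C\notin Q_v$ by (a). Being a union of faces, $Q_v$ misses all of $C$, and being open, it misses $\overline C$. This gives (b).
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:key}.}
Suppose that $|V|>U$. For each $v\in V$, record which unbounded faces lie in $Q_v$ by a vector in $\mathbb F_2^{\,U}$. These vectors are linearly dependent, so those indexed by some nonempty set $W\subset V$ sum to zero. Call a face \emph{odd} if it lies in an odd number of the orthants $Q_v$, $v\in W$. By the choice of $W$, all odd faces are bounded.

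Let $w$ be any vertex of $\A$. Describe the faces around $w$ by their signs with respect to the hyperplanes $h_1,\dots,h_d$ through $w$, oriented so that $Q_w$ is on the positive side of each. For a face $f$ around $w$ with signs $(s_1,\dots,s_d)\in\{-,0\}^d$, let $B_w(f)$ consist of the $2^d$ faces around $w$ with signs in $\{s_1,+\}\times\dots\times\{s_d,+\}$. Then
\begin{equation}\label{parity}
B_w(f)\text{ contains an odd number of odd faces}\iff w\in W.
\end{equation}
Indeed, $Q_w$ contains exactly one member of $B_w(f)$. For a vertex $v\neq w$, some $h_i$ does not pass through $v$, and switching the $i$th sign between $s_i$ and $+$ splits $B_w(f)$ into pairs. The two faces of a pair have the same sign with respect to every hyperplane except $h_i$, so $Q_v$ contains both or neither. Summing these counts over $v\in W$ gives (\ref{parity}).

As $W\neq\emptyset$, (\ref{parity}) shows that odd faces exist. Their closures are polytopes. Among all the vertices of these polytopes, let $w$ now be one that maximizes $\varphi$. By convexity, $\varphi\leq\varphi(w)$ on the closure of every odd face. A face around $w$ that has a sign $+$ contains in its closure an edge lying in $\overline{Q_w}$, so by (a) it is not odd. Thus the only member of $B_w(f)$ that can be odd is $f$ itself, and (\ref{parity}) becomes
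\begin{equation}\label{top}
f\text{ is odd}\iff w\in W,\qquad\text{for every $f$ around $w$ with no sign $+$.}
\end{equation}
By the choice of $w$, some face around $w$ is odd, and we have just seen that it has no sign $+$. Hence $w\in W$. Applying (\ref{top}) again, this time to $f=\{w\}$, shows that $\{w\}$ is odd. So $w\in Q_v$ for some $v\in W$. Since both $v$ and $w$ belong to $V$, this contradicts (b).~$\square$

\medskip
It remains to justify the assumption made in the remark after Theorem \ref{main}. The argument is of a standard kind (compare \cite[Chapter 5]{Gru}).

\begin{lem}\label{lem:perturb}
The hyperplanes of any $H$ can be translated so that their arrangement becomes simple and the number of outer borders does not decrease.
\end{lem}

\begin{proof}
Write $h=\{x : a_h\cdot x=b_h\}$ and $h^\eps=\{x : a_h\cdot x=b_h+\eps c_h\}$, with the numbers $c_h$ chosen as follows. For each subset of $H$ with dependent normals, fix a nontrivial relation $\sum\lambda_ha_h=0$ among them, and require $\sum\lambda_hc_h\neq0$. A common point of the translates of this subset forces $\sum\lambda_h(b_h+\eps c_h)=0$, which holds for only one $\eps$. So the translated arrangement is simple for all small $\eps>0$.

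Let $(f,C)$ be an outer border. Changing the signs of some triples $(a_h,b_h,c_h)$, we may write $C$ as the set where $a_h\cdot x>b_h$ for all $h$. Let $C^\eps$ be the set where $a_h\cdot x>b_h+\eps c_h$ for all $h$. For small $\eps$ it contains a fixed point $p\in C\cap\partial K$, so it is a cell of the new zone.

Fix $q\in f\setminus K$, and let $J\neq\emptyset$ be the set of hyperplanes through $q$. The polyhedron $\{y : a_h\cdot y\geq c_h,\ h\in J\}$ contains all large multiples of $p-q$. By (P1) it has a point $y$ whose tight inequalities, indexed by $J'\subset J$, have normals with the same span as those of $J$. For small $\eps>0$, the point $q+\eps y$ lies in $\overline{C^\eps}\setminus K$, and it lies on $h^\eps$ exactly when $h\in J'$. The new face $f^\eps$ that contains it therefore gives an outer border $(f^\eps,C^\eps)$.

Take one $\eps$ that is small enough for all outer borders. The pair $(f^\eps,C^\eps)$ determines $C$ and $J'$. It then determines $J$, as the set of hyperplanes containing $\bigcap_{h\in J'}h$, and hence $f$, whose signs are $0$ on $J$ and those of $C$ elsewhere. So the map $(f,C)\mapsto(f^\eps,C^\eps)$ is injective.
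\end{proof}

Finally, let $\sigma$ be a hyperplane. After a suitable small translation, $\sigma$ still meets every cell that it met before, and it contains no face of $\A$. With $K=\partial K=\sigma$ every border is then outer, so we have also reproved the Zone Theorem of \cite{ESS}.

\begin{cor}
The zone of a hyperplane among $n\geq1$ hyperplanes in $\R^d$ has complexity at most $An^{d-1}$, with the absolute constant $A$ of Theorem \ref{main}.
\end{cor}

\end{document}
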